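\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\id}{\mathbf 1}
\newcommand{\D}{\mathrm D}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
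\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\dist}{dist}

\title{Korn inequalities for incompatible tensor fields with conformally invariant dislocation energy at finite rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\Gamma\subset\partial\Omega$ be relatively open and non-empty, and let $K_\theta\subset\SO(3)$ be the set of rotations by an angle at most $\theta$. For
\[
1<p<\infty,\qquad 1\le r<\infty,\qquad \frac1r\le\frac1p+\frac13,\qquad 0<\theta<\frac\pi2
\]
we prove the geometrically nonlinear inequality
\[
\norm{F-Q}_{L^p(\Omega)}\le c\,\big(\norm{\dist(F,K_\theta)}_{L^p(\Omega)}+\norm{\dev\sym\Curl F}_{L^r(\Omega)}\big)
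\]
for all $Q\in K_\theta$ and all fields $F$ with $\dev\sym((F-Q)\times\nu)=0$ on $\Gamma$. No smallness is required of $F$. The right angle is the exact threshold: the statement is false for every $\theta\ge\pi/2$, and with $\SO(3)$ in place of $K_\theta$ it is false for every single $Q$. Linearization returns the Korn inequality of Lewintan, M\"uller and Neff, together with the case $p=\frac32$, $r=1$ which they excluded.

The proof rests on an inequality for the cofactors of differences of rotations. It yields both compactness and unique continuation for rotation fields with $\dev\sym\Curl R=0$.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Lewintan, M\"uller and Neff \cite[Theorem 3.5]{LMN} showed that on a bounded Lipschitz domain $\Omega\subset\R^3$
\begin{equation}\label{eq:LMN}
\norm{P}_{L^p(\Omega)}\le c\,\big(\norm{\sym P}_{L^p(\Omega)}+\norm{\dev\sym\Curl P}_{L^r(\Omega)}\big)
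\end{equation}
whenever $\dev\sym(P\times\nu)=0$ on a non-empty, relatively open part $\Gamma$ of the boundary. The exponents satisfy
\begin{equation}\label{eq:exp}
1<p<\infty,\qquad 1\le r<\infty,\qquad \frac1r\le\frac1p+\frac13,
\end{equation}
and $(p,r)\neq(\frac32,1)$. The quantity $|\dev\sym\Curl P|^2$ is their conformal dislocation energy.

The strain $|\sym P|$ is the first order approximation of $\dist(\id+P,\SO(3))$, so \eqref{eq:LMN} describes infinitesimal rotations. We determine how far it extends to finite ones. For a unit vector $e$ write
\[
R(e,\varphi)=\cos\varphi\,\id+(1-\cos\varphi)\,e\otimes e+\sin\varphi\,\Anti(e),\qquad
K_\theta=\{R(e,\varphi)\mid |e|=1,\ 0\le\varphi\le\theta\},
\]
where $\Anti(e)v=e\times v$. Thus $K_\pi=\SO(3)$. There is an obstruction which the linear theory cannot see:
\begin{equation}\label{eq:twin}
R(e,\pi-\varphi)-R(e,\varphi)=-2\cos\varphi\,(\id-e\otimes e).
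\end{equation}
The operator $\sym\Curl$ annihilates gradients and scalar multiples of $\id$. Hence a jump between these two rotations across a plane normal to $e$ costs no energy. Such pairs occur in $K_\theta$ as soon as $\theta>\pi/2$. We show that for $\theta<\pi/2$ the inequality holds with the same linear rate as \eqref{eq:LMN}.

\subsection{Korn and rigidity inequalities for incompatible tensor fields}
With the full $\Curl$ and $p=r=2$, inequality \eqref{eq:LMN} is due to Neff, Pauly and Witsch \cite{NPW}. After \cite{LMN}, Gmeineder, Lewintan and Neff \cite{GLN} characterized the linear maps and differential operators which may replace $\sym$ and $\dev\sym\Curl$ when $r>1$. Gmeineder, Lewintan and Van Schaftingen \cite{GLV} treated $r=1$ on the whole space. This settles the case $(p,r)=(\frac32,1)$ of \eqref{eq:LMN} for globally vanishing traces. All these results are geometrically linear.

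The nonlinear counterpart of Korn's inequality is the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. It was extended to incompatible fields by M\"uller, Scardia and Zeppieri \cite{MSZ} in the plane, and by Lauteri and Luckhaus \cite{LL} and Conti and Garroni \cite{CG} in higher dimensions. In $\R^3$ the result of \cite{CG} reads
\[
\min_{Q\in\SO(3)}\norm{F-Q}_{L^{3/2}(\Omega)}\le c\,\big(\norm{\dist(F,\SO(3))}_{L^{3/2}(\Omega)}+|\Curl F|(\Omega)\big).
\]
These estimates use all nine components of $\Curl F$, as does the pointwise bound for rotation fields of Neff and M\"unch \cite{NM}. For gradients, wells other than $\SO(n)$ are studied by Lamy, Lorent and Peng \cite{LLP} and by Borken \cite{Bor}. We know of no earlier estimate of this kind in which only $\sym\Curl F$ or $\dev\sym\Curl F$ is controlled.

Our main result, Theorem \ref{thm:bc}, states that for $0<\theta<\pi/2$ and all exponents \eqref{eq:exp}
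\begin{equation}\label{eq:main}
\norm{F-Q}_{L^p(\Omega)}\le c\,\big(\norm{\dist(F,K_\theta)}_{L^p(\Omega)}+\norm{\dev\sym\Curl F}_{L^r(\Omega)}\big)
\end{equation}
for all $Q\in K_\theta$ and all $F$ with $\dev\sym((F-Q)\times\nu)=0$ on $\Gamma$. Theorem \ref{thm:free} is a version without boundary conditions. Taking $F=\id+tP$ and $t\to0$ recovers \eqref{eq:LMN}. By Theorem \ref{thm:sharp}, the statement fails for all $\theta\ge\pi/2$.

\begin{remark}
The threshold is sharp for the statement with arbitrary $Q\in K_\theta$. We do not determine the largest well which is admissible for one fixed $Q$. For $Q=\id$ our results only place the critical angle in $[\pi/2,\pi]$. Note also that $|\dev\sym\Curl F|$ is isotropic, but not invariant under $F\mapsto OF$ for $O\in\SO(3)$. Its two obvious frame-indifferent modifications admit no estimate like \eqref{eq:main}, see Remark \ref{rem:frame}.
\end{remark}

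\subsection{Proof ideas}
For small $\theta$ one can absorb the nonlinearity in \eqref{eq:LMN}. For the full range a different argument is needed. The usual proofs of rigidity use $\Cof R=R$ to produce a harmonic map. Here one only gets $R+s\,\id=\D u$, with an unknown and possibly unbounded scalar field $s$.

Our substitute is Lemma \ref{lem:key}. It gives a family of quadratic null Lagrangians which are positive on $K_\theta-Q+\R\,\id$. We use it in two ways. Compensated compactness \cite{Tar} gives strong convergence of approximate solutions, and a blow-up in the manner of Evans \cite{Ev} gives partial regularity of exact solutions. Partial regularity does not suffice at a free boundary, since the singular set might disconnect the domain. We therefore use the lemma again, with a weight $|u|^{-\gamma}$, $\gamma>1$, and obtain unique continuation. Weights of this type go back to Reshetnyak's work on quasiregular maps \cite{Res}; for unique continuation in other differential inclusions see \cite{DGT}.

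Finally, a covering argument in the style of Caffarelli and Peral \cite{CP} shows that the set where $F$ is far from $Q$ is small enough to be absorbed in the linear inequality.

\section{Notations and technical preliminaries}
In Sections 2 and 3 we fix $0<\theta<\pi/2$. Domains are open and connected. We write $|\cdot|$ for the Euclidean and Frobenius norms and $\scp{\cdot}{\cdot}$ for the scalar products, extended bilinearly to $\C^3$. The operator $\Curl$ acts row-wise, $Y\times\xi=Y\Anti(\xi)$, and $\dev Y=Y-\frac13(\tr Y)\id$. We abbreviate
\[
\B P=\dev\sym\Curl P .
\]
We will use $\Curl(s\,\id)=-\Anti(\nabla s)$ and $\Div\Anti(v)=-\curl v$. Constants $c,C>0$ may change from line to line.

\subsection{Algebraic considerations}
Let $I_2(X)=\tr\Cof X$. For $X\in\R^{3\times3}$, symmetric $T$, $a\in\R^3$ and $Q,R\in\SO(3)$,
\begin{gather}
(\Cof X)^T=X^2-(\tr X)X+I_2(X)\,\id,\qquad \sym\Cof(T+\Anti(a))=\Cof T+a\otimes a,\label{eq:cof}\\
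\sym\big(Q^T(R-Q)\big)=-\tfrac12(R-Q)^T(R-Q).\label{eq:quad}
\end{gather}
By \cite[Observation 2.3 and Appendix A.1.3]{LMN}, for $\xi\in\R^3\setminus\{0\}$,
\begin{equation}\label{eq:cone}
\dev\sym(Y\times\xi)=0\quad\Longleftrightarrow\quad Y=b\otimes\xi+s\,\id\ \text{ for some } b\in\R^3,\ s\in\R.
\end{equation}
For $Q=R(e_0,\varphi)\in K_\theta$ we put
\[
\kappa=\cos\varphi,\qquad S=\sym Q=\kappa\,\id+(1-\kappa)e_0\otimes e_0,\qquad N=S^{-1/2},\qquad L_Q(Z)=\kappa\,NQ^TZN .
\]

\begin{observation}\label{obs:ell}
Let $Q\in K_\theta$ and $a,\xi\in\C^3\setminus\{0\}$. Then $\dev\sym\big((Q\Anti(a))\times\xi\big)\ne0$.
\end{observation}
\begin{proof}
Suppose not, and take $e_0=e_3$. Since $\Anti(a)\Anti(\xi)=\xi\otimes a-\scp a\xi\id$, we have
\[
T:=\sym(Q\xi\otimes a)=\scp a\xi S+\mu\,\id
\]
for some $\mu\in\C$. The matrix $T$ is singular and non-zero. Hence $\kappa\neq1$ and $\scp a\xi\ne0$, say $\scp a\xi=1$. Then $T=(1-\kappa)e_3\otimes e_3$ or $T=(\kappa-1)(\id-e_3\otimes e_3)$. Factorizing $\scp x{Tx}=\scp{Q\xi}x\scp ax$ shows that $Q\xi$ is parallel to $e_3$ in the first case and to $e_1\pm\mathrm ie_2$ in the second. So $\xi$ is an eigenvector of $Q$, and its eigenvalue equals $\scp{Q\xi}a=\tr T$. This gives $1-\kappa=1$ or $2(\kappa-1)=\mathrm e^{\pm\mathrm i\varphi}$. Both are impossible for $0<\varphi<\pi/2$.
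\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
There is $c=c(\theta)>0$ such that for all $Q,R\in K_\theta$, $s\in\R$ and unit vectors $n$, the matrix $X=L_Q(R-Q+s\,\id)$ satisfies
\begin{equation}\label{eq:key}
I_2(X)+\scp n{(\Cof X)n}\ge c\,\big(|R-Q|^2+s^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $Q=S+\Anti(a_0)$, so that $|a_0|^2=1-\kappa^2$, and
\[
Q^TR=\id-\beta\,\Pi+\Anti(b),\qquad \Pi=\id-e\otimes e,\quad |e|=1,\quad 0\le\beta\le2,\quad |b|^2=\beta(2-\beta).
\]
Then $|R-Q|^2=4\beta$. Put $\sigma=\kappa s$ and $\tau=\scp e{Se}\in[\kappa,1]$. Taking the trace of $R=Q(Q^TR)$ gives
\begin{equation}\label{eq:trR}
\kappa(2-\beta)-2\scp{a_0}b=\tr R-1+\beta(1+\kappa-\tau).
\end{equation}
Since $\kappa N\Anti(v)N=\Anti(S^{1/2}v)$, we have
\[
X=\sigma\,\id-\beta\kappa\,N\Pi N+\Anti(a),\qquad a=S^{1/2}(b-s\,a_0).
\]
The matrix $\kappa N\Pi N$ is singular, has trace $1+\tau$, and fixes every vector orthogonal to $e$ and $e_0$. So $\sym X$ has the eigenvalues
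\[
\lambda_1=\sigma\ \ge\ \lambda_2=\sigma-\tau\beta\ \ge\ \lambda_3=\sigma-\beta .
\]
By \eqref{eq:cof} the left-hand side of \eqref{eq:key} is at least
\[
\Theta:=|a|^2+\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3+\min_{i<j}\lambda_i\lambda_j .
\]

We claim that $\Theta>0$ unless $\sigma=\beta=0$. If $\sigma>\beta$ or $\sigma\le0$, all products are non-negative and $\lambda_2\lambda_3>0$. Let $0<\sigma\le\beta$. Then the minimum is $\lambda_1\lambda_3$, and
\[
\Theta=|a|^2+4\sigma^2-(3+2\tau)\sigma\beta+\tau\beta^2 .
\]
Using $S\ge\kappa\,\id$ and $|b|^2\ge\sigma(2-\beta)$ we find
\[
|a|^2\ge\kappa|b-s\,a_0|^2\ge\sigma\big(\kappa(2-\beta)-2\scp{a_0}b\big)+(\kappa^{-1}-\kappa)\sigma^2 .
\]
With \eqref{eq:trR} this gives
\[
\Theta\ge\sigma(\tr R-1)+\Big[(4+\kappa^{-1}-\kappa)\sigma^2-(2+3\tau-\kappa)\sigma\beta+\tau\beta^2\Big].
\]
The bracket is a quadratic form in $(\sigma,\beta)$ and is affine in $\tau$. Its discriminant is $8\kappa(\kappa-1)\le0$ for $\tau=\kappa$, and $(\kappa-1)^2(\kappa-4)/\kappa\le0$ for $\tau=1$. Hence the bracket is non-negative, and $\Theta\ge2\sigma\cos\theta>0$. This proves the claim.

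Finally, $\Theta\ge|a|^2+4\sigma^2-C\beta(|\sigma|+\beta)$ in all cases, and $|a|^2+\sigma^2\ge c(\beta+\sigma^2)$ if $\beta\le1$. So \eqref{eq:key} holds when $|\sigma|+\beta$ is small and when $|\sigma|$ is large. The remaining $(Q,R,s,n)$ form a compact set, on which the left-hand side is continuous and positive.
\end{proof}

Averaging \eqref{eq:key} over an orthonormal basis gives
\begin{equation}\label{eq:I2}
I_2(X)\ge c\,(|R-Q|^2+s^2).
\end{equation}
In particular $I_2(L_Q\id)>0$. Therefore
\[
\Psi_Q(Y):=\min_{s\in\R}I_2\big(L_Q(Y+s\,\id)\big)
\]
is a quadratic form in $Y$ which depends continuously on $Q\in K_\theta$.

\begin{corollary}\label{cor:psi}
Let $Q\in K_\theta$. Then
\begin{enumerate}
\item[\rm(a)] $\Psi_Q(R-Q)\ge c\,|R-Q|^2$ for all $R\in K_\theta$;
\item[\rm(b)] $\Psi_Q(Y)\le0$ for all symmetric $Y$;
\item[\rm(c)] for every $\eps>0$ there is $C_\eps$, independent of $Q$, such that for $Y\in L^2(\R^3,\R^{3\times3})$
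\[
\int_{\R^3}\Psi_Q(Y)\le\eps\norm Y_{L^2}^2+C_\eps\big(\norm{\B Y}_{H^{-1}}^2+\norm Y_{H^{-1}}^2\big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is \eqref{eq:I2}. For (b), let $T=Y+s\,\id$, where $-s$ is the middle eigenvalue of $Y$. Then $\Cof T$ is symmetric and negative semidefinite. As $Q$ commutes with $S$ and $\det S=\kappa^2$,
\[
I_2(L_QT)=\kappa^2I_2(S^{-1}Q^TT)=\tr(SQ^T\Cof T)=\scp{S^2}{\Cof T}\le0 .
\]
For (c), note that $I_2$ vanishes on matrices of rank at most one. So $\Psi_Q\le0$ on the matrices in \eqref{eq:cone}. By compactness, $\Psi_Q(Y)\le\eps|Y|^2+C_\eps|\dev\sym(Y\times\xi)|^2$ for all matrices $Y$ and $|\xi|=1$. Now apply Plancherel's theorem, using this bound for frequencies larger than $1$ and $\Psi_Q(Y)\le C|Y|^2$ for the others.
\end{proof}

\subsection{The linearized problem}
This subsection adapts known arguments, cf.\ \cite{LMN,GLN,GLV}, to the linearization at $Q$. Let $\cN_Q$ be the space of fields $Y$ on a domain with $\sym(Q^TY)=0$ and $\B Y=0$.

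\begin{lemma}\label{lem:lin}
There is $m=m(\theta)$ such that for all $Q\in K_\theta$ the space $\cN_Q$ consists of polynomials of degree at most $m$. If $\Omega$ is a bounded Lipschitz domain and $1<q<\infty$, then for $P\in L^q(\Omega,\R^{3\times3})$
\begin{equation}\label{eq:quot}
\min_{T\in\cN_Q}\norm{P-T}_{L^q(\Omega)}\le C\big(\norm{\sym(Q^TP)}_{L^q(\Omega)}+\norm{\B P}_{W^{-1,q}(\Omega)}\big).
\end{equation}
\end{lemma}
\begin{proof}
By Observation \ref{obs:ell}, the $3\times3$ minors of the symbol of $a\mapsto\B(Q\Anti(a))$ have no common zero in $\C^3\setminus\{0\}$. As in \cite{Smi}, Hilbert's Nullstellensatz and Cramer's rule give an $m$ such that the entries of $\D^{m+1}a$ are linear combinations of the entries of $\D^m\B(Q\Anti(a))$. This property expresses the surjectivity of a linear map between finite-dimensional spaces. It persists for nearby $Q$ and for larger $m$, so one $m$ serves for all $Q\in K_\theta$. This proves the first assertion.

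Write $P=Q\Anti(a)+Q\sym(Q^TP)$. The Ne\v cas estimate \cite[Corollary 2.8]{LMN},
\[
\norm a_{L^q}\le C\big(\norm a_{W^{-1,q}}+\norm{\D^{m+1}a}_{W^{-m-1,q}}\big),
\]
bounds $\norm P_{L^q}$ by $C\norm P_{W^{-1,q}}$ plus the right-hand side of \eqref{eq:quot}. Since $L^q$ embeds compactly into $W^{-1,q}$, the usual contradiction argument gives \eqref{eq:quot}.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $\Omega$ be a bounded Lipschitz domain, let $B\subset\Omega$ be a ball, and assume \eqref{eq:exp}. There is $C$ such that for all $Q\in K_\theta$ and all $P\in L^p(\Omega,\R^{3\times3})$ with $\B P\in L^r$,
\begin{equation}\label{eq:lin}
\norm P_{L^p(\Omega)}\le C\big(\norm{\sym(Q^TP)}_{L^p(\Omega)}+\norm{\B P}_{L^r(\Omega)}+\norm P_{W^{-1,p}(B)}\big).
\end{equation}
\end{proposition}
\begin{proof}
If \eqref{eq:lin} holds for $Q$, it holds with the constant $2C$ for all nearby rotations. So we may fix $Q$. Since $\norm\cdot_{W^{-1,p}(B)}$ is a norm on the finite-dimensional space $\cN_Q$, it suffices by \eqref{eq:quot} to bound $\norm{\B P}_{W^{-1,p}(\Omega)}$. If $(p,r)\ne(\frac32,1)$, then $L^r\subset W^{-1,p}$ and we are done.

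Let $(p,r)=(\frac32,1)$, and put $J(U)=\norm{\sym(Q^TP)}_{L^{3/2}(U)}+\norm{\B P}_{L^1(U)}$. We use \cite[Theorem 3.1 and Corollary 3.4]{GLV}: if a first order operator $\B$ is $\C$-elliptic on the kernel of a linear map $\mathcal A$, then
\[
\norm Y_{L^{3/2}(\R^3)}\le C\big(\norm{\mathcal AY}_{L^{3/2}(\R^3)}+\norm{\B Y}_{L^1(\R^3)}\big),\qquad Y\in C_c^\infty(\R^3,\R^{3\times3}).
\]
By Observation \ref{obs:ell} this applies to $\mathcal AY=\sym(Q^TY)$. Let $B'$ be a ball with $2B'\subset\Omega$, and rescale it to radius one. By \eqref{eq:quot} with $q=\frac54$ there is $T\in\cN_Q$ with $\norm{P-T}_{L^1(2B')}\le CJ(2B')$. Cutting off and mollifying $P-T$, we get $\norm{P-T}_{L^{3/2}(B')}\le CJ(2B')$. Hence
\[
\Big|\int\scp{\B P}\Phi\Big|\le C\,J(2B')\,\norm{\D\Phi}_{L^3}\qquad\text{for }\Phi\in C_c^\infty(B',\R^{3\times3}),
\]
and this estimate is scale invariant. Following \cite{CG}, take a Whitney covering of $\Omega$ by balls $B_j$ such that the balls $2B_j\subset\Omega$ have bounded overlap, with a subordinate partition of unity $\eta_j$. For $\Phi\in C_c^\infty(\Omega)$, Hardy's inequality gives $\sum_j\norm{\D(\eta_j\Phi)}_{L^3}^3\le C\norm{\D\Phi}_{L^3}^3$. Also $\sum_jJ(2B_j)^{3/2}\le CJ(\Omega)^{3/2}$. H\"older's inequality now yields $\norm{\B P}_{W^{-1,3/2}(\Omega)}\le CJ(\Omega)$.
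\end{proof}

\section{New geometrically nonlinear Korn type inequalities}
We call $R$ a \emph{solution} in an open set $V$ if $R:V\to K_\theta$ is measurable and $\B R=0$ in the sense of distributions. This notion is invariant under translations, dilations, and $R\mapsto O^TR(O\,\cdot)O$ for $O\in\SO(3)$. We fix $\theta'\in(\theta,\pi/2)$; the results of Section 2 also hold for $K_{\theta'}$.

\subsection{Compactness}
\begin{lemma}\label{lem:comp}
Let $V$ be bounded and open, and let $1<p<\infty$. If $\dist(F_k,K_\theta)\to0$ in $L^p(V)$ and $\B F_k\to0$ in $L^1(V)$, then a subsequence of $F_k$ converges in $L^p(V)$ to a solution.
\end{lemma}
\begin{proof}
Let $R_k(x)$ be a measurable choice of a point of $K_\theta$ nearest to $F_k(x)$. We may assume $R_k\rightharpoonup M$ weakly-$*$ in $L^\infty$, and then $\B M=0$. Let $\eta\in C_c^\infty(V)$. The sequence $\eta\,\B R_k$ tends to zero in $W^{-1,q}(\R^3)$ for $1<q<\min\{p,\frac32\}$ and is bounded in $W^{-1,4}(\R^3)$. By interpolation it tends to zero in $H^{-1}$. So $Y_k=\eta(R_k-M)$ satisfies $Y_k\to0$ and $\B Y_k\to0$ in $H^{-1}$.

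Corollary \ref{cor:psi}(c) gives $\limsup\int\eta^2\Psi_Q(R_k-M)\le0$ for every $Q\in K_\theta$. Expanding the quadratic form and using Corollary \ref{cor:psi}(a), we obtain
\[
c\int\eta^2\big(6-2\scp MQ\big)\le\limsup_{k\to\infty}\int\eta^2\Psi_Q(R_k-Q)\le\int\eta^2\Psi_Q(M-Q).
\]
We apply this to a countable dense set of $Q$ and use $|M|^2\le3$. It follows that for almost every $x$
\[
c\,|M(x)-Q|^2\le\Psi_Q(M(x)-Q)\qquad\text{for all }Q\in K_\theta .
\]
The set $\skw K_\theta=\{\Anti(a)\mid|a|\le\sin\theta\}$ is closed and convex. So we can choose $Q\in K_\theta$ with $\skw Q=\skw M(x)$. Then Corollary \ref{cor:psi}(b) gives $M(x)=Q$. Thus $M$ is a solution and $|M|=|R_k|$. Hence $R_k\to M$ in $L^2(V)$, and by boundedness in $L^p(V)$.
\end{proof}

\subsection{Regularity and unique continuation for solutions}
We record two estimates. First, let $R$ be a solution in $B_2(0)$, let $Q\in K_{\theta'}$, and fix $\eta\in C_c^\infty(B_2(0))$ with $\eta=1$ on $B_1(0)$. Corollary \ref{cor:psi}(a),(c) with $Y=\eta(R-Q)$ gives the Caccioppoli inequality
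\begin{equation}\label{eq:cacc}
\norm{R-Q}_{L^2(B_1(0))}\le C\big(\norm{\eta(R-Q)}_{H^{-1}}+\norm{(R-Q)\otimes\nabla\eta}_{H^{-1}}\big).
\end{equation}
Second, let $U$ be a bounded Lipschitz domain and $B\subset U$ a ball. By \eqref{eq:quad} and Proposition \ref{prop:lin} there are $\delta_0,C>0$ such that for solutions $R$ in $U$ and $Q\in K_{\theta'}$,
\begin{equation}\label{eq:small}
\norm{R-Q}_{L^\infty(U)}\le\delta_0\quad\Longrightarrow\quad\norm{R-Q}_{L^2(U)}\le C\norm{R-Q}_{L^2(B)} .
\end{equation}
Define the excess by $E(R,B)^2=\min_{Q\in\SO(3)}\fint_B|R-Q|^2$.

\begin{lemma}\label{lem:blow}
Let $U$ be a domain containing a ball $B$. Let $R_k$ be solutions in $U$, $Q_k\in\SO(3)$ and $0<\eps_k\to0$, with
\[
\fint_B|R_k-Q_k|^2\le\eps_k^2,\qquad\sup_k\eps_k^{-1}\norm{R_k-Q_k}_{L^2(U)}<\infty .
\]
If $B_{2\rho}(y)\subset U\cap B_2(0)$, then $\limsup_k\eps_k^{-1}E(R_k,B_\rho(y))\le C_B\,\rho$, where $C_B$ depends only on $\theta$ and $B$.
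\end{lemma}
\begin{proof}
Passing to subsequences, we may assume $Q_k\to Q\in K_\theta$ and $\eps_k^{-1}(R_k-Q_k)\rightharpoonup Y$ in $L^2(U)$. By \eqref{eq:quad}, $Y\in\cN_Q$. So $Y$ is a polynomial of degree at most $m$ with $\fint_B|Y|^2\le1$, and $|\D Y|\le C(\theta,B)$ on $B_2(0)$.

The rotations $Q_k'=Q_k\exp(\eps_kQ^TY(y))$ lie in $K_{\theta'}$ for large $k$, and $\eps_k^{-1}(R_k-Q_k')\rightharpoonup Y-Y(y)$. Apply \eqref{eq:cacc} to $R_k(y+\rho\,\cdot)$ and $Q_k'$, and divide by $\eps_k$. By Rellich's theorem the right-hand side converges, and its limit is at most $C\sup_{B_{2\rho}(y)}|Y-Y(y)|\le C_B\rho$.
\end{proof}

\begin{lemma}\label{lem:reg}
There are $\eps_0,C>0$ with the following property. If $R$ is a solution in $B_\rho(x)$, $Q\in\SO(3)$ and $\eps^2:=\fint_{B_\rho(x)}|R-Q|^2\le\eps_0^2$, then $R$ is continuous in $B_{\rho/2}(x)$ and $|R-Q|\le C\eps$ there.
\end{lemma}
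\begin{proof}
Use Lemma \ref{lem:blow} with $U=B=B_1(0)$ and a radius $\tau\le\frac12$ such that $C_B\tau<\frac12$. Arguing by contradiction and rescaling, we find $\eps_1>0$ such that
\[
E(R,B_t(y))\le\eps_1\quad\Longrightarrow\quad E(R,B_{\tau t}(y))\le\tfrac12E(R,B_t(y)).
\]
For small $\eps_0$ this can be iterated from $B_{\rho/2}(y)$, for every $y\in B_{\rho/2}(x)$. Campanato's criterion gives the assertion.
\end{proof}

\begin{proposition}[Unique continuation]\label{prop:uc}
If a solution $R$ in a domain $V$ equals a constant $Q$ on some ball, then $R=Q$ almost everywhere in $V$.
\end{proposition}
\begin{proof}
Let $U$ be the largest open subset of $V$ on which $R=Q$ almost everywhere. Suppose that $U\ne V$.

\emph{Step 1: continuous solutions.} If $R$ is continuous, choose a ball in $U$ whose boundary contains a point $z\in V\cap\partial U$. For small $t$, the field $R-Q$ is uniformly small in $B_t(z)$ and vanishes on a ball of radius $t/2$ inside $B_t(z)$. The rescaled estimate \eqref{eq:small} gives $R=Q$ in $B_t(z)$, a contradiction. So the proposition holds for continuous solutions.

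\emph{Step 2: a potential.} In general, choose a ball $B\subset V$ centered at a point of $\partial U$, and a component $U_0$ of $U\cap B$. Since $\B R=0$, we have $\Curl R=\alpha\,\id+\Anti(v)$ with distributions $\alpha$ and $v$. Taking the divergence gives $\nabla\alpha=\curl v$. So $\alpha$ is harmonic. It vanishes on $U$, hence everywhere. Thus $v=\nabla s$ in $B$, and
\[
R-Q+s\,\id=\D u\quad\text{in }B .
\]
We normalize so that $s=0$ and $u=0$ on $U_0$. For all $1<q<\infty$ we have $\nabla s\in W^{-1,q}(B)$. The Lions lemma \cite[Theorem 2.7]{LMN} gives $s\in L^q(B)$. So $u\in W^{1,q}(B)$, and $u$ is H\"older continuous with every exponent less than one. By \eqref{eq:I2}, $|\D u|\ge c|R-Q|$.

\emph{Step 3: a weighted estimate.} Let $w(y)=\kappa NQ^Tu(Ny)$, so that $X:=\D w=L_Q(\D u(N\,\cdot))$. For $1<\gamma<2$ and $\delta>0$ put
\[
\varrho=(\delta^2+|w|^2)^{-\gamma/2},\qquad z=\varrho\,w,\qquad t=\frac{\gamma|w|^2}{\delta^2+|w|^2}\in[0,\gamma],
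\]
and let $n$ be a unit vector parallel to $w$. Then $\D z=\varrho(\id-t\,n\otimes n)X$. By approximation of $w$ with smooth maps and by \eqref{eq:cof},
\begin{align*}
\dv\big((\tr X)z-Xz\big)&=\tr X\,\tr\D z-\tr(X\,\D z)\\
&=\varrho\,\Big[t\big(I_2(X)+\scp n{(\Cof X)n}\big)+2(1-t)I_2(X)\Big]
\end{align*}
in the sense of distributions. By \eqref{eq:key} and \eqref{eq:I2} the bracket is at least $c|X|^2$ for $t\le1$. For $1\le t\le\gamma$ it is at least $(c-C(\gamma-1))|X|^2$. We fix $\gamma>1$ so close to $1$ that it is at least $c|X|^2$ in both cases. Testing with $\eta^2$, where $\eta\in C_c^\infty(N^{-1}B)$, and using Young's inequality, we get
\[
\int\eta^2\varrho\,|\D w|^2\le C\int|\nabla\eta|^2|w|^{2-\gamma}
\]
uniformly in $\delta$. By monotone convergence,
\[
g:=\sup_{\delta>0}|\D u|^2(\delta^2+|u|^2)^{-\gamma/2}\in L^1_{\rm loc}(B).
\]

\emph{Step 4: the boundary of $U_0$ is small.} Let $x\in B\cap\partial U_0$ and $B_\rho(x)\subset B$. Then $\fint_{B_\rho(x)}|R-Q|^2>\eps_0^2$. Otherwise Lemma \ref{lem:reg} and Step 1 would give $R=Q$ in $B_{\rho/2}(x)$, and so $x\in U_0$. Moreover $u(x)=0$, so $|u|\le C\rho^{1/\gamma}$ on $B_\rho(x)$. Consequently
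\[
\int_{B_\rho(x)}g\ge\frac c\rho\int_{B_\rho(x)}|R-Q|^2\ge c\,\rho^2 .
\]
For a locally integrable function, $\rho^{-2}\int_{B_\rho(x)}g\to0$ at $\mathcal H^2$-almost every $x$, see \cite[Section 2.4.3]{EG}. Hence $\mathcal H^2(B\cap\partial U_0)=0$. A relatively closed $\mathcal H^2$-null set does not disconnect a ball in $\R^3$. So $B\setminus\partial U_0=U_0$, and $R=Q$ almost everywhere in $B$. This contradicts the choice of $B$.
\end{proof}

We now propagate smallness to the vertex of a cone. For $0<\omega<\frac18$ let $\cC=\bigcup_{0<t\le1}B_{3\omega t}(te_3)$.

\begin{lemma}\label{lem:cone}
Let $1<p<\infty$ and $\delta>0$. There is $\eps=\eps(\theta,\omega,p,\delta)>0$ with the following property. If $R$ is a solution in an open set containing $\cC\cup\{0\}$, if $0$ is a Lebesgue point of $R$, and if $\int_\cC|R-Q|^p\le\eps$ for some $Q\in K_\theta$, then $|R(0)-Q|\le\delta$.
\end{lemma}
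\begin{proof}
Let $B^t=B_{\omega t}(te_3)$, and fix $\tau\in(0,1)$ with $C_{B^1}\,\omega\tau<\frac12$. The convex set $U=\bigcup_{\tau\le t\le1}2B^t$ is compactly contained in $\cC$.

Suppose that $R_k$ are solutions in $\cC$, $Q_k\in\SO(3)$, and $\norm{R_k-Q_k}_{L^2(B^1)}\to0$. By Lemma \ref{lem:comp} and Proposition \ref{prop:uc}, $R_k-Q_k\to0$ in $L^2(\cC)$. By Lemma \ref{lem:reg} the convergence is uniform on $U$. So \eqref{eq:small} gives $\norm{R_k-Q_k}_{L^2(U)}\le C\norm{R_k-Q_k}_{L^2(B^1)}$ for large $k$, and Lemma \ref{lem:blow} applies to the ball $B^\tau$.

By contradiction we obtain $\eps_2>0$ with the following property. If $E(R,B^1)\le\eps_2$ and $Q_0$ attains the minimum in $E(R,B^1)$, then
\[
\Big(\fint_{B^\tau}|R-Q_0|^2\Big)^{1/2}\le C\,E(R,B^1),\qquad E(R,B^\tau)\le\tfrac12E(R,B^1).
\]
Since $\tau\cC\subset\cC$, this can be iterated. The minimizers $Q_j$ for the balls $B^{\tau^j}$ satisfy $|Q_{j+1}-Q_j|\le C2^{-j}E(R,B^1)$, and they converge to $R(0)$. Therefore $|R(0)-Q|\le C\norm{R-Q}_{L^2(B^1)}$ whenever the right-hand side is small. As $R$ is bounded, the lemma follows.
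\end{proof}

\subsection{The main estimates}
From now on $\Omega$ is a bounded Lipschitz domain, \eqref{eq:exp} holds, and $F\in L^p(\Omega,\R^{3\times3})$ satisfies $\B F\in L^r$. We put
\[
\cI(F)=\norm{\dist(F,K_\theta)}_{L^p(\Omega)}+\norm{\B F}_{L^r(\Omega)} .
\]

\begin{lemma}\label{lem:level}
For all $\delta,\lambda>0$ there are $\eps_3,C>0$ such that, if $Q\in K_\theta$, $\norm{F-Q}_{L^p(\Omega)}\le\eps_3$ and $\cI(F)\le1$, then $G=\{x\in\Omega\mid|F-Q|>2\delta\}$ satisfies
\[
|G|\le\lambda\norm{F-Q}_{L^p(\Omega)}^p+C\,\cI(F)^p .
\]
\end{lemma}
\begin{proof}
By H\"older's inequality we may assume $r=\max\{1,\frac{3p}{3+p}\}$. Then $r<3$ and $\frac{3r}{3-r}\ge p$. Extend the functions $P=F-Q$, $d=\dist(F,K_\theta)$ and $f=\B F$ by zero. By the uniform cone property there are $\omega,\rho_0>0$ such that for each $y\in\Omega$ some $O\in\SO(3)$ satisfies $z+\rho_0O\cC\subset\Omega$ for all $z\in\Omega\cap B_{\rho_0}(y)$. Let $\eps\le(2\delta)^p$ be as in Lemma \ref{lem:cone}, and put
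\[
\phi_x(\rho)=\rho^{-3}\int_{B_{4\rho}(x)}|P|^p,\qquad
\psi_x(\rho)=\rho^{-3}\int_{B_{4\rho}(x)}d^p+\rho^{r-3}\int_{B_{4\rho}(x)}|f|^r .
\]

\emph{Step 1.} We claim that for each $\mu>0$ there is $\iota>0$ such that for $x\in\Omega$ and $\rho\le\rho_0$,
\begin{equation}\label{eq:dens}
\phi_x(\rho)\le\eps,\quad\psi_x(\rho)\le\iota\quad\Longrightarrow\quad|G\cap B_\rho(x)|\le\mu\rho^3 .
\end{equation}
Choose $h\in(0,1)$, depending only on $\mu$ and $\Omega$, such that the points of $\Omega\cap B_\rho(x)$ within distance $h\rho$ of $\partial\Omega$ have measure at most $\mu\rho^3/2$. The remaining points are covered by at most $Ch^{-3}$ balls $B_{h\rho}(y)\subset\Omega$ with $y\in B_\rho(x)$. For each of them, $y+\rho OW\subset\Omega\cap B_{4\rho}(x)$ for a suitable $O$, where $W=B_h(0)+\cC$. It suffices to show that $\rho^{-3}|G\cap B_{h\rho}(y)|\to0$ uniformly as $\iota\to0$.

If this fails, rescaling and rotating produce $Q_k\in K_\theta$ and fields $F_k$ on $W$ with
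\[
\dist(F_k,K_\theta)\to0\text{ in }L^p(W),\qquad\B F_k\to0\text{ in }L^r(W),\qquad\int_W|F_k-Q_k|^p\le\eps,
\]
for which the measure of $B_h(0)\cap\{|F_k-Q_k|>2\delta\}$ stays bounded below. By Lemma \ref{lem:comp} we may assume that $Q_k\to Q$ and that $F_k$ converges in $L^p(W)$ to a solution $R$. Lemma \ref{lem:cone}, applied to the cones $z+\cC$, gives $|R(z)-Q|\le\delta$ for almost every $z\in B_h(0)$. This is a contradiction, and \eqref{eq:dens} follows.

\emph{Step 2.} Let $H$ be the set of $x\in\Omega$ with $\psi_x(\rho)>\iota$ for some $\rho>0$. For such a radius, either $\rho^3\le C\int_{B_{4\rho}(x)}d^p$ or $\rho^3\le C(\int_{B_{4\rho}(x)}|f|^r)^{3/(3-r)}$. Vitali's covering lemma and $\cI(F)\le1$ give
\[
|H|\le C\big(\norm d_{L^p}^p+\norm f_{L^r}^{3r/(3-r)}\big)\le C\,\cI(F)^p .
\]

\emph{Step 3.} Choose $\eps_3$ so small that $\phi_x(\rho)<\eps$ for all $x$ and all $\rho\ge\rho_0/20$. For almost every $x\in G\setminus H$ we have $\lim_{\rho\to0}\phi_x(\rho)>\eps$. So there is a largest $\rho_x<\rho_0/20$ with $\phi_x(\rho_x)=\eps$. By Vitali's lemma there are disjoint balls $B_{4\rho_i}(x_i)$, with $\rho_i=\rho_{x_i}$, such that the balls $B_{20\rho_i}(x_i)$ cover almost all of $G\setminus H$. The implication \eqref{eq:dens} applies to the latter balls. Hence
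\[
|G\setminus H|\le20^3\mu\sum_i\rho_i^3=\frac{20^3\mu}\eps\sum_i\int_{B_{4\rho_i}(x_i)}|P|^p\le\frac{20^3\mu}\eps\norm P_{L^p}^p .
\]
It remains to take $\mu=20^{-3}\lambda\eps$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $B\subset\Omega$ a ball and $0<\theta<\pi/2$, and assume \eqref{eq:exp}. There is $c=c(p,r,\theta,\Omega,B)$ such that for all $Q\in K_\theta$ and all $F\in L^p(\Omega,\R^{3\times3})$ with $\dev\sym\Curl F\in L^r$,
\begin{equation}\label{eq:free}
\norm{F-Q}_{L^p(\Omega)}\le c\,\big(\norm{\dist(F,K_\theta)}_{L^p(\Omega)}+\norm{\dev\sym\Curl F}_{L^r(\Omega)}+\norm{F-Q}_{W^{-1,p}(B)}\big).
\end{equation}
\end{theorem}
\begin{proof}
Put $P=F-Q$ and $A=\cI(F)+\norm P_{W^{-1,p}(B)}$. Let $R(x)\in K_\theta$ be nearest to $F(x)$. Then $|R-Q|\le2|P|$ and $|R-Q|^2\le8$. With $G$ as in Lemma \ref{lem:level}, identity \eqref{eq:quad} gives
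\[
|\sym(Q^TP)|\le\dist(F,K_\theta)+\tfrac12|R-Q|^2\le\dist(F,K_\theta)+4\delta|P|+4\chi_G .
\]
Let $C_0$ be the constant in \eqref{eq:lin}. Then
\[
\norm P_{L^p}\le C_0A+4C_0\delta\norm P_{L^p}+4C_0|G|^{1/p}.
\]
Choose $\delta=\lambda^{1/p}=1/(16C_0)$. By Lemma \ref{lem:level}, \eqref{eq:free} holds whenever $\norm P_{L^p}\le\eps_3$ and $A\le1$.

Next, there is $\eps_4\in(0,1]$ such that $A\le\eps_4$ implies $\norm P_{L^p}\le\eps_3$. Indeed, consider pairs $(F_k,Q_k)$ for which $A\to0$. By Lemma \ref{lem:comp}, along a subsequence $Q_k\to Q$ and $F_k$ converges in $L^p(\Omega)$ to a solution which equals $Q$ on $B$. By Proposition \ref{prop:uc} this solution equals $Q$ in $\Omega$.

Finally, if $A>\eps_4$, then $\norm P_{L^p}\le\cI(F)+C\le(1+C/\eps_4)A$, because $K_\theta$ is bounded.
\end{proof}

\begin{remark}
In \eqref{eq:free} one may replace $\norm{\B F}_{L^r}$ by $\norm{\B F}_{W^{-1,p}}$. By \eqref{eq:cone} the symbol of $\B$ maps onto the trace-free symmetric matrices. So Mikhlin's theorem provides $Z$ with $\B Z=\B F$ in $\Omega$ and $\norm Z_{L^p}\le C\norm{\B F}_{W^{-1,p}(\Omega)}$, and we apply the theorem to $F-Z$.
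\end{remark}

Let $P\in L^p$ with $\B P\in L^r$. We say that $\dev\sym(P\times\nu)=0$ on $\Gamma$ if
\begin{equation}\label{eq:bc}
\int_\Omega\scp{\B P}\Phi-\scp P{\Curl\dev\sym\Phi}=0
\end{equation}
for all $\Phi\in C_c^\infty(\R^3,\R^{3\times3})$ whose support meets $\partial\Omega$ only in $\Gamma$. This holds for all fields in the space $W^{1,p,r}_{0,\Gamma}(\dev\sym\Curl;\Omega,\R^{3\times3})$ of \cite{LMN}, and it also makes sense for $(p,r)=(\frac32,1)$.

\begin{theorem}\label{thm:bc}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\Gamma\subset\partial\Omega$ be relatively open and non-empty. Let $0<\theta<\pi/2$ and assume \eqref{eq:exp}. There is $c=c(p,r,\theta,\Omega,\Gamma)$ such that
\[
\norm{F-Q}_{L^p(\Omega)}\le c\,\big(\norm{\dist(F,K_\theta)}_{L^p(\Omega)}+\norm{\dev\sym\Curl F}_{L^r(\Omega)}\big)
\]
for all $Q\in K_\theta$ and all $F\in L^p(\Omega,\R^{3\times3})$ with $\dev\sym\Curl F\in L^r$ and $\dev\sym((F-Q)\times\nu)=0$ on $\Gamma$.
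\end{theorem}
\begin{proof}
Near a point of $\Gamma$, the domain $\Omega$ is the subgraph of a Lipschitz function. Add a small non-negative bump to this function. We obtain a bounded Lipschitz domain $\Omega'\supset\Omega$ with $\Omega'\cap\partial\Omega\subset\Gamma$ which contains a ball $B$ disjoint from $\Omega$. Extend $F$ by $Q$ to $\Omega'$. By \eqref{eq:bc}, applying $\B$ to the extension gives the zero extension of $\B F$. Now use Theorem \ref{thm:free} on $\Omega'$. The last term in \eqref{eq:free} vanishes.
\end{proof}

\begin{corollary}
Inequality \eqref{eq:LMN} holds for all exponents \eqref{eq:exp}, including $(p,r)=(\frac32,1)$, and all non-empty, relatively open $\Gamma\subset\partial\Omega$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:bc} with $Q=\id$ and $F=\id+tP$, and divide by $t>0$. The functions $t^{-1}\dist(\id+tP,K_\theta)$ are bounded by $|P|$ and converge to $|\sym P|$ as $t\to0$.
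\end{proof}

\section{Comparison of the wells $K_\theta$ and $\SO(3)$}
We finally show that the restriction $\theta<\pi/2$ cannot be relaxed. This is so even for $\Gamma=\partial\Omega$ and with $\sym\Curl$ in place of $\dev\sym\Curl$.

\begin{theorem}\label{thm:sharp}
Let $\Omega\subset\R^3$ be open and non-empty, $1<p<\infty$ and $\pi/2\le\theta\le\pi$. Let $Q=R(e,\varphi)$ with $\pi-\theta\le\varphi\le\theta$. There is no constant $c$ such that
\begin{equation}\label{eq:false}
\norm{F-Q}_{L^p(\Omega)}\le c\,\norm{\dist(F,K_\theta)}_{L^p(\Omega)}
\end{equation}
for all bounded $F$ such that $\sym\Curl F=0$ and $F-Q$ has compact support in $\Omega$. In particular, for $K_\pi=\SO(3)$ the estimate fails for every $Q$.
\end{theorem}
\begin{proof}
After a rotation, translation and dilation we may assume $e=e_3$ and $[-2,2]^3\subset\Omega$. Let $\Pi=\id-e_3\otimes e_3$, and let $\eta=\eta(x_1,x_2)\in C_c^\infty((-1,1)^2)$ with $0\le\eta\le1$. For $0<h<1$ let $f_h=f_h(x_3)$ be the continuous function which vanishes outside $(0,1+h)$, has slope $1$ on $(0,h)$, and has slope $-h$ on $(h,1+h)$. Put
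\[
P_h=\eta f_h'\,\id-\D(\eta f_he_3)=\eta f_h'\,\Pi-f_h\,e_3\otimes\nabla\eta .
\]
Then $\sym\Curl P_h=0$ and $|P_h-\eta\,\chi_{(0,h)}(x_3)\,\Pi|\le Ch$.

Suppose that \eqref{eq:false} holds. Insert $F=Q+tP_h$, divide by $h^{1/p}$ and let $h\to0$. Since $p>1$, the error $Ch$ does not contribute. Then let $\eta\to1$. We obtain
\[
|t\,\Pi|\le c\,\dist(Q+t\,\Pi,K_\theta)\qquad\text{for all }t\in\R .
\]
If $\varphi\ne\pi/2$, take $t=-2\cos\varphi$. By \eqref{eq:twin}, $Q+t\Pi=R(e_3,\pi-\varphi)\in K_\theta$, which is a contradiction. If $\varphi=\pi/2$, take $t=\sin\eps$. Then $|Q+t\Pi-R(e_3,\frac\pi2-\eps)|=\sqrt2\,(1-\cos\eps)$, and $\eps\downarrow0$ gives a contradiction.
\end{proof}

\begin{remark}\label{rem:frame}
If $\Curl F$ is replaced by $(\Curl F)F^T$ or by $F^T\Curl F$, then \eqref{eq:main} fails for every $\theta>0$. Let $R=Q'$ inside a ball $B\Subset\Omega$ and $R=Q$ outside, where $Q'\in K_\theta\setminus\{Q\}$. Let $\zeta:\Omega\to[0,1]$ be smooth, zero near $\partial B$, and equal to one outside a thin shell around $\partial B$. The field $F=\zeta R$ is smooth and $\Curl F=-R\Anti(\nabla\zeta)$. So both products are skew-symmetric. As the shell shrinks, $\dist(F,K_\theta)$ tends to zero in $L^p$, but $F-Q$ does not. These fields are degenerate, and we leave open what happens if $F$ and $F^{-1}$ are required to be uniformly bounded.
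\end{remark}

\end{document}
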